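\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Polynomial gauge theories on $\kappa$-Minkowski spaces:\\ Classification and critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the polynomial (single-trace) gauge invariant actions on $\kappa$-Minkowski spaces, for any finite dimensional translation covariant differential calculus and with no ansatz for the vertices. Solving the Ward identities, we find that these actions correspond bijectively to the cyclic words which are rescaled by the modular function under an affine action of the momentum group. For $d\ge3$ and calculi with $d$ components, we deduce that a polynomial action with Maxwell kinetic term exists if and only if $d\ge5$. The five dimensional action of Mathieu and Wallet is the only one of degree at most four, among all these dimensions and calculi. For $d=3,4$ the obstruction is removed by one auxiliary component. Lorentz covariant calculi carry no nonzero polynomial gauge invariant action. Among all non-unimodular Euclidean spaces of Lie algebra type with $d\ge3$, quartic Yang-Mills actions occur exactly in dimensions 5, 6 and 8.
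\end{abstract}

\section{Introduction}

The $\kappa$-Minkowski space is among the most studied models for a quantum space-time. Its coordinates obey $[x_0,x_i]=\frac{i}{\kappa}x_i$, $[x_i,x_j]=0$, and its symmetries form the $\kappa$-Poincar\'e algebra \cite{LNRT,MR}. The integral invariant under this algebra is the Lebesgue integral, which is only a twisted trace for the star product \cite{DS,PW}. The usual proof of gauge invariance of the Yang-Mills action therefore breaks down.

Mathieu and Wallet \cite{MW} observed that a twisted differential calculus can offset the twist of the trace. They considered actions $\int F^\dag_{\mu\nu}\star J(F_{\mu\nu})$, with $J$ an automorphism, built from derivations with scalar twists, and found that gauge invariance selects $d=5$. The conclusion persists when the twists are a priori allowed to depend on the direction \cite{MW2}, or when the module structure is twisted \cite{HMW2}; see \cite{review} for a review. These works all test a prescribed form of the action. They leave open whether another polynomial action, or one of the many calculi with matrix valued twists \cite{Oeckl,MT,JMPS}, could work in four dimensions.

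A different approach makes the measure depend on the gauge field. This was done at first order in $1/\kappa$ by Dimitrijevi\'c, Jonke and M\"oller \cite{DJM}. More recently, Kurkov \cite{Kurkov} obtained in this way a four dimensional action in the semiclassical (Poisson) approximation. That action is not polynomial in the gauge potential.

In this paper we settle the polynomial problem at finite $\kappa$. We allow every finite dimensional translation covariant calculus and arbitrary continuous vertex functions. The results are the following, where $d\ge3$ in (ii), (iii) and (iv).
\begin{itemize}
\item[(i)] Gauge invariant polynomial actions are classified by a linear algebraic condition on cyclic words (Theorem \ref{th1}). For Lorentz covariant calculi this condition has no nonzero solution (Theorem \ref{th2}).
\item[(ii)] For calculi with $d$ components, a Maxwell kinetic term and degree at most four force the dimension, the calculus and the action to be those of \cite{MW} (Theorem \ref{th3}).
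\item[(iii)] With no bound on the degree, the correct condition is $d\ge5$. For $d=3,4$ no calculus with $d$ components works, while $d+1$ components suffice (Theorem \ref{th4}).
\item[(iv)] The value 5 is the first member of a series $5,6,8$, attached to the real, complex and quaternionic numbers (Theorem \ref{th5}).
\end{itemize}
As in \cite{MW}, an action is called $\kappa$-Poincar\'e invariant when it is the Lebesgue integral of a Lagrangian in the algebra. This is weaker than covariance of the calculus under boosts.

Some of our tools are borrowed. Writing a gauge theory on a group algebra as a matrix model with a quotient condition is familiar from Matrix theory \cite{Taylor,HoWu}. Cyclic words are the functions of formal noncommutative geometry \cite{Kontsevich}. Ward identities of the form met below are known to be obeyed by the vertices of the spectral action \cite{vNvS}. Here we solve them, and combine the solution with the modular twist.

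Section \ref{s2} sets up the calculi and the actions. Section \ref{s3} contains the classification, and Section \ref{s4} derives the constraints on the dimension. Two appendices collect the supporting computations.

\paragraph{Notations:} Latin indices $i,j$ run from $1$ to $d-1$ and Greek indices from $0$ to $d-1$, with $d\ge2$. Repeated indices are summed. The signature is Euclidean unless stated otherwise. We write $P_\mu=-i\partial_\mu$ and $\E=e^{-P_0/\kappa}$.

\section{Differential calculi and polynomial actions.}\label{s2}

We first rewrite the star product as a product of kernels. We then describe the calculi and the class of actions to be classified.

\subsection{Star product and kernels.}

The momenta form the group $G$ of pairs $g=(\lambda,\vec p\,)$, $\lambda=e^{-p_0/\kappa}$, with unit $e$ and product
\begin{equation}
(\lambda,\vec p\,)(\lambda',\vec p\,')=(\lambda\lambda',\vec p+\lambda\vec p\,').
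\end{equation}
For the star product of \cite{DS,PW}, the plane waves $\psi_g=e^{ip\cdot x}$ obey $\psi_g\star\psi_h=\psi_{gh}$, $\psi_g^\dag=\psi_{g^{-1}}$ and $\E\psi_g=\lambda\psi_g$. Fields are taken of the form $f=\int d\mu(g)\hat f(g)\psi_g$ with $\hat f\in C_c^\infty(G)$, where $d\mu=d^dp/(2\pi)^d$ is the right Haar measure. One has
\begin{equation}\label{trace}
\int d^dx\,f\star f'=\int d^dx\,\E^{d-1}(f')\star f,\qquad \int d^dx\,f\star f^\dag=\int d^dx\,|f|^2 .
\end{equation}
The modular function is $\chi(g)=\lambda^{d-1}$. The left Haar measure $d\ell=\chi^{-1}d\mu$ is the image of $d\mu$ under inversion.

To a field we attach the kernel $f_{kk'}=\chi(k^{-1}k')^{1/2}\hat f(k^{-1}k')$, with $k,k'\in G$. A change of variables gives
\begin{equation}\label{kernel}
(f\star f')_{kk'}=\int d\ell(q)\,f_{kq}f'_{qk'},\qquad (f^\dag)_{kk'}=\overline{f_{k'k}},\qquad \int d^dx\,f=f_{ee}.
\end{equation}

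\subsection{Twisted derivations and connections.}

By a \emph{calculus} we mean a finite dimensional real vector space $V$, a smooth representation $\rho$ of $G$ on $V$, and a smooth map $b:G\to V$ such that
\begin{equation}\label{cocycle}
b(gh)=b(g)+\rho(g)b(h).
\end{equation}
The operators defined by $X_a\psi_g=b_a(g)\psi_g$ and $R_a^{\ b}\psi_g=\rho(g)_a^{\ b}\psi_g$ then satisfy
\begin{equation}
X_a(f\star f')=X_a(f)\star f'+R_a^{\ b}(f)\star X_b(f').
\end{equation}
This is the standard description of translation covariant (bicovariant) first order calculi by cocycles, see e.g.\ \cite{MT}. The calculus has \emph{classical dimension} if $V=\R^d$ and $b(g)=p+O(|p|^2)$, which means that $X_\mu\to P_\mu$ in the commutative limit.

The simplest examples are
\begin{equation}\label{scalar}
X_0=\frac{\kappa}{s}(1-\E^s),\qquad X_i=P_i,\qquad R=\mathrm{diag}(\E^s,\E,\dots,\E),
\end{equation}
with $s$ real and $X_0=P_0$ for $s=0$. The calculus of \cite{MW} is the case $s=1$. The bitwisted derivations $\E^\gamma X_\mu$ of \cite{MW} reduce to it by applying $\E^{-\gamma}$ to the derivations and to the potential.

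A connection is $\nabla_a f=X_a(f)+A_a\star f$. A unitary $u$ acts on it by $\nabla_a^uf=R_a^{\ b}(u^\dag)\star\nabla_b(u\star f)$. Infinitesimally,
\begin{equation}\label{gauge}
\delta_cA_a=X_a(c)+A_a\star c-R_a^{\ b}(c)\star A_b .
\end{equation}
Gauge invariance will always mean $\delta_cS=0$ for all fields $A$ and $c$.

The physical fields obey $c^\dag=-c$ and $A_a=R_a^{\ b}(A_b^\dag)$, which for $s=1$ is the Hermiticity condition of \cite{HMW1}. They are a real form of the space of complex fields. We therefore eliminate $A^\dag$ from the action and extend all polynomial identities to complex $A$ and $c$.

By \eqref{cocycle}, $G$ acts on $V$ by the affine maps
\begin{equation}\label{affine}
h\cdot z=\rho(h)z-b(h).
\end{equation}
Set $z_k=k\cdot0=-b(k)$ and $\A_{kk'}=\rho(k)A_{kk'}$. Since $\rho(k)b(k^{-1}k')=z_k-z_{k'}$, the transformation \eqref{gauge} becomes
\begin{equation}\label{gaugek}
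\delta_c\A_{kk'}=(z_k-z_{k'})c_{kk'}+\int d\ell(q)\,(\A_{kq}c_{qk'}-c_{kq}\A_{qk'}).
\end{equation}

\subsection{Polynomial actions.}

Let $\Phi(k_0,\dots,k_n)$ be continuous, compactly supported at fixed $k_0$, and such that $\Phi(hk_0,\dots,hk_n)=\chi(h)\Phi(k_0,\dots,k_n)$. We write
\begin{equation}\label{bracket}
\langle\Phi\rangle=\int d\ell(k_1)\cdots d\ell(k_n)\,\Phi(e,k_1,\dots,k_n).
\end{equation}
This number is unchanged by any permutation of the arguments of $\Phi$, see Appendix \ref{appA}.

A \emph{polynomial action} of degree at most $N$ is a functional
\begin{equation}\label{action}
S(A)=\sum_{n=1}^N\frac1n\Big\langle\Gamma_n(k_0,\dots,k_{n-1})[\A_{k_0k_1},\A_{k_1k_2},\dots,\A_{k_{n-1}k_0}]\Big\rangle .
\end{equation}
The vertex $\Gamma_n$ is a continuous function with values in the complex $n$-linear forms on $V$. It is arbitrary at $k_0=e$ and is extended by
\begin{equation}\label{equiv}
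\Gamma_n(hk_0,\dots,hk_{n-1})[\rho(h)v_1,\dots,\rho(h)v_n]=\chi(h)\,\Gamma_n(k_0,\dots,k_{n-1})[v_1,\dots,v_n].
\end{equation}
By \eqref{kernel}, this class contains the integral of any finite sum of terms $t_1(A_{a_1})\star\cdots\star t_n(A_{a_n})$, where the $t_j$ are continuous functions of the $P_\mu$. In particular it contains all the pure gauge actions of \cite{MW,MW2,HMW2}.

The symmetry of \eqref{bracket} allows us to average each vertex over cyclic permutations. We thus assume from now on that
\begin{equation}\label{cyclic}
\Gamma_n(k_1,\dots,k_{n-1},k_0)[v_2,\dots,v_n,v_1]=\Gamma_n(k_0,\dots,k_{n-1})[v_1,\dots,v_n].
\end{equation}

\section{Gauge invariance and cyclic words.}\label{s3}

In Subsection \ref{s31} we turn gauge invariance into pointwise identities, which are solved in Subsection \ref{s32}. Subsection \ref{s33} applies the result to Lorentz covariant calculi.

\subsection{Ward identities.}\label{s31}

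We use the following separation property, proved in Appendix \ref{appA}. If $\Xi$ is continuous with values in $n$-linear forms, and
\begin{equation}\label{sep}
\int d\ell(k_1)\cdots d\ell(k_n)\,\Xi(k_1,\dots,k_n)[\A_{ek_1},\dots,\A_{k_{n-1}k_n}]\,c_{k_ne}=0
\end{equation}
for all $A$ and $c$, then $\Xi=0$.

By cyclicity, the first variation of $S$ is $\sum_n\langle\Gamma_n[\A,\dots,\A,\delta\A]\rangle$. Taking $\delta A=vc$ with $v\in V$ and using \eqref{sep}, we see that $S$ determines its cyclic vertices.

Now insert \eqref{gaugek} and collect the terms of order $n$ in $A$. For $n=0$ there is no contribution, since $z_e-z_e=0$. For $n\ge1$, label the momenta so that each term contains $\A_{k_0k_1},\dots,\A_{k_{n-1}k_n}$ and $c_{k_nk_0}$. There are three terms:
\begin{itemize}
\item the inhomogeneous part of \eqref{gaugek} gives $\Gamma_{n+1}(k_0,\dots,k_n)$, with $z_{k_n}-z_{k_0}$ in its last slot;
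\item the part $\A c$, placed in the last slot, gives $\Gamma_n(k_0,k_1,\dots,k_{n-1})$;
\item the part $-c\A$, placed in the first slot, gives $-\Gamma_n(k_n,k_1,\dots,k_{n-1})$.
\end{itemize}
By \eqref{sep}, $S$ is gauge invariant if and only if, for $1\le n\le N$ and with $\Gamma_{N+1}=0$,
\begin{multline}\label{ward}
\Gamma_{n+1}(k_0,\dots,k_n)[v_1,\dots,v_n,z_{k_n}-z_{k_0}]\\
=\big(\Gamma_n(k_n,k_1,\dots,k_{n-1})-\Gamma_n(k_0,k_1,\dots,k_{n-1})\big)[v_1,\dots,v_n].
\end{multline}

\subsection{The general solution.}\label{s32}

Let $\mathcal C$ be the space of complex polynomials in noncommuting coordinates $z_a$ on $V$, modulo commutators and constants. We call its elements cyclic words. Each can be written uniquely as a finite sum
\begin{equation}
W=\sum_{m\ge1}\frac1m\,w_m[z,\dots,z],
\end{equation}
where $w_m$ is a cyclically symmetric $m$-linear form. The group acts on $\mathcal C$ by $W^h(z)=W(h\cdot z)$.

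For $y_0,\dots,y_{n-1}\in V$, define
\begin{equation}\label{GW}
\Gamma_n^W(y_0,\dots,y_{n-1})[v_1,\dots,v_n]=\sum_{r_j\ge0}w_{n+r_0+\dots+r_{n-1}}[y_0^{r_0},v_1,y_1^{r_1},v_2,\dots,y_{n-1}^{r_{n-1}},v_n],
\end{equation}
where $y^r$ stands for $y$ repeated $r$ times. These polynomials have three properties.

First, the functions $\Gamma_n^W(z_{k_0},\dots,z_{k_{n-1}})$ obey \eqref{cyclic} and \eqref{ward}. Cyclicity is inherited from the $w_m$. For \eqref{ward}, bring together the entries lying cyclically between $v_n$ and $v_1$, and use
\begin{equation}
\sum_{a+b=r-1}y_n^{\otimes a}\otimes(y_n-y_0)\otimes y_0^{\otimes b}=y_n^{\otimes r}-y_0^{\otimes r}.
\end{equation}

Second, if $W$ has degree $N$, then $\Gamma_N^W=w_N$ and the higher vertices vanish. Hence these functions on $G$ determine $W$.

Third, \eqref{GW} is the coefficient of $t_1\cdots t_n$ in $\mathrm{tr}\,W(Z)$, where
\[
Z=\sum_jy_jE_{jj}+\sum_jt_jv_jE_{j-1,j}
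\]
is a $V$-valued $n\times n$ matrix, the $E_{ij}$ being matrix units with indices modulo $n$. Indeed, the $m$ possible starting points of a closed path of length $m$ cancel the factor $1/m$. Substituting $h\cdot Z$ for $Z$ gives
\begin{equation}\label{natural}
\Gamma_n^{W^h}(y_0,\dots)[v_1,\dots]=\Gamma_n^W(h\cdot y_0,\dots)[\rho(h)v_1,\dots].
\end{equation}

Consider now any family $\Gamma_1,\dots,\Gamma_N$ obeying \eqref{cyclic} and \eqref{ward}, without imposing \eqref{equiv}. The identity \eqref{ward} for $n=N$ says that $\Gamma_N$ does not depend on $k_0$. By cyclicity it depends on none of its arguments, so it is a constant cyclic form $w_N$. Subtracting the vertices of the word $\frac1Nw_N[z,\dots,z]$ leaves a solution of degree at most $N-1$. By induction, $\Gamma_n=\Gamma_n^W(z_{k_0},\dots,z_{k_{n-1}})$ for a unique $W$.

Finally, by \eqref{natural}, the condition \eqref{equiv} says that all the vertices of $W^h-\chi(h)W$ vanish on $G$. By the second property, this word is then zero, and the converse is clear. We have proved the following.

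\begin{theorem}\label{th1}
For any calculus, the formula \eqref{GW} defines a degree preserving linear bijection between the gauge invariant polynomial actions and the cyclic words satisfying
\begin{equation}\label{main}
W(h\cdot z)=\chi(h)\,W(z)\qquad\text{for all }h\in G .
\end{equation}
\end{theorem}

We add three remarks.
\begin{enumerate}
\item The gauge invariant actions of bounded degree form a finite dimensional space. Moreover, $z_k$ and $\rho(k)$ for $k=g_1\cdots g_j$ are finite sums of products of functions of the $g_i$. Each such action is thus the integral of a finite sum of star products, and is $\kappa$-Poincar\'e invariant in the sense of \cite{MW}.
\item For \eqref{scalar} with $s=1$, one has $h\cdot z=\lambda z+\text{const}$. The word
\begin{equation}\label{WYM}
W_{YM}=-\tfrac14[z_\mu,z_\nu][z_\mu,z_\nu]
\end{equation}
is rescaled by $\lambda^4$, so that \eqref{main} reads $d-1=4$. This is the constraint of \cite{MW}.
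\item The theorem also holds for $U(r)$ potentials, with one matrix trace inserted in \eqref{action}. The same computation shows that \eqref{ward} is sufficient. Necessity follows by restricting to multiples of a fixed projector.
\end{enumerate}

\subsection{Lorentz covariant calculi.}\label{s33}

Let $\mathcal X$ be the span of $1$ and of the functions $b_a$ on $G$. We call the calculus Lorentz covariant if the $b_a$ are linearly independent and $\mathcal X$ is stable under the commutators with rotations and boosts. Introduce the vector fields
\begin{equation}
L_-=\partial_{p_1},\qquad L_0=\lambda\partial_\lambda+p_i\partial_{p_i},\qquad L_+=\tfrac12(\vec p^{\,2}-\eta\kappa^2\lambda^2)\partial_{p_1}-p_1L_0 ,
\end{equation}
with $\eta=1$ in Lorentzian and $\eta=-1$ in Euclidean signature. In the bicrossproduct basis \cite{MR}, the first boost acts on functions of the momenta as a multiple of $L_++\frac12\eta\kappa^2L_-$. The basic example is the $(d+1)$-dimensional calculus of Sitarz \cite{Sitarz}, for which $\mathcal X$ is spanned by $1$, $1/\lambda$, $p_i/\lambda$ and $(\vec p^{\,2}-\eta\kappa^2\lambda^2)/\lambda$.

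The fields $L_-$ and $L_0$ generate left translations of $G$, so they preserve $\mathcal X$ by \eqref{cocycle}. For a Lorentz covariant calculus, $L_+$ therefore preserves $\mathcal X$ as well. Since
\begin{equation}
[L_0,L_\pm]=\pm L_\pm,\qquad[L_+,L_-]=L_0,
\end{equation}
$\mathcal X$ is an $\mathfrak{sl}_2$-module in which $1$ is invariant.

The map $k\mapsto z_k$ identifies $\mathcal X$ with the affine functions on $V$. Hence $\mathfrak{sl}_2$ acts by derivations on the noncommutative polynomials, and then on the finite dimensional space of cyclic words of degree at most $N$. Differentiating \eqref{main} gives $L_-W=0$ and $L_0W=(d-1)W$. A finite dimensional $\mathfrak{sl}_2$-module has no lowest weight vector of positive weight. Thus $W=0$.

\begin{theorem}\label{th2}
For a Lorentz covariant calculus, in any dimension $d\ge2$, every gauge invariant polynomial action vanishes.
\end{theorem}

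For the Sitarz calculus, the failure of gauge invariance was pointed out in \cite{MW} for actions quadratic in the curvature. Theorem \ref{th2} covers every polynomial action, whatever its commutative limit.

\section{Dimension of space-time from the kinetic term.}\label{s4}

We now assume $d\ge3$ and, unless stated otherwise, a calculus of classical dimension. Subsection \ref{s41} expresses the Maxwell limit in terms of $W$. The next two subsections derive the obstructions, and Subsection \ref{s44} shows that they are optimal. Subsection \ref{s45} treats other noncommutative spaces.

\subsection{The Maxwell condition.}\label{s41}

For $\xi,v,w\in\R^d$, set
\begin{equation}
M(\xi)[v,w]=(\xi\cdot\xi)(v\cdot w)-(\xi\cdot v)(\xi\cdot w).
\end{equation}
We say that a gauge invariant action has a \emph{Maxwell kinetic term} if $\Gamma_2(e,k)=M(p)+O(|p|^3)$, where $p$ is the momentum of $k$.

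When $\kappa$ is the only mass scale, this is necessary for the commutative limit to be $\frac14\int(\partial_\mu A_\nu-\partial_\nu A_\mu)^2$. Indeed, $\Gamma_2(e,k)$ is then $\kappa^2$ times a smooth function of $p/\kappa$, and the limit selects its lowest Taylor term. By cyclicity this term is symmetric under $(p,v,w)\to(-p,w,v)$, so it is determined by the limiting quadratic form.

Let $K=\Gamma_2^W$, a polynomial on $V\times V$. Since $z_k=-p+O(|p|^2)$, the condition reads $K(0,\xi)=M(\xi)+O(|\xi|^3)$. From \eqref{natural} and \eqref{main},
\begin{equation}
K(z_h,z_h+\rho(h)\xi)[\rho(h)v,\rho(h)w]=\chi(h)K(0,\xi)[v,w].
\end{equation}
The points $z_h$ fill a neighbourhood of $0$. The terms of degree $0$ and $1$ in $\xi$ of $K(y,y+\xi)$ thus vanish on an open set of $y$, hence identically. Therefore
\begin{equation}\label{T1}
K(y,y+\xi)=T_y(\xi)+O(|\xi|^3),
\end{equation}
where $T_y(\xi)$ is quadratic in $\xi$, \emph{polynomial} in $y$, and satisfies
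\begin{equation}\label{T2}
T_{z_h}(\rho(h)\xi)[\rho(h)v,\rho(h)w]=\chi(h)\,M(\xi)[v,w].
\end{equation}

\subsection{Actions of degree at most four.}\label{s42}

Suppose that $S$ has degree at most four. Then $K$ has total degree at most two, and \eqref{T1} forces $K(y,y')=M(y'-y)$. Equation \eqref{T2} becomes
\[
|\rho(h)\xi\wedge\rho(h)v|^2=\chi(h)\,|\xi\wedge v|^2 .
\]
The singular values $\sigma_a$ of $\rho(h)$ thus obey $\sigma_a\sigma_b=\chi(h)^{1/2}$ for $a\ne b$. As $d\ge3$, they are all equal, so that
\begin{equation}\label{conformal}
\rho(h)=\chi(h)^{1/4}\,U(h),\qquad U(h)\in SO(d).
\end{equation}

The closure of $U(G)$ is compact, connected and solvable, hence Abelian. So $U$, and therefore $\rho$, is trivial on the commutator subgroup $\{(1,\vec p\,)\}$. On this subgroup $b$ is additive, which gives $b(1,\vec p\,)=(0,\vec p\,)$. Applying \eqref{cocycle} to $(\lambda,0)(1,\vec p\,)=(1,\lambda\vec p\,)(\lambda,0)$, we get
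\begin{equation}
\rho(\lambda,0)\,(0,\vec p\,)=\lambda\,(0,\vec p\,).
\end{equation}
Comparison with \eqref{conformal} yields $\lambda^{(d-1)/4}=\lambda$, that is $d=5$. It also shows that $U(h)$ fixes a hyperplane pointwise, so that $U=1$ and $\rho=\lambda$.

Next, \eqref{cocycle} gives $(1-\lambda')b(\lambda,0)=(1-\lambda)b(\lambda',0)$. With the normalisation of $b$, we obtain $b(\lambda,\vec p\,)=(\kappa(1-\lambda),\vec p\,)$. This is \eqref{scalar} with $s=1$. For this calculus, the action of \cite{MW} can be written as
\begin{equation}\label{SMW}
S_5=\frac14\int d^5x\,F_{\mu\nu}\star F_{\mu\nu}^\dag,\qquad F_{\mu\nu}=X_\mu A_\nu+\E(A_\mu)\star A_\nu-(\mu\leftrightarrow\nu).
\end{equation}
(The curvature of \cite{MW} is $\E^{-1}F_{\mu\nu}$.) It is gauge invariant and quartic, with a Maxwell kinetic term.

It remains to compare $S$ with $S_5$. The word of $S-S_5$ has degree at most four and $K=0$. By \eqref{GW}, the parts of $K(y,y')[v,w]$ of bidegree $(1,1)$, $(1,0)$ and $(0,0)$ in $(y,y')$ are
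\[
w_4[y,v,y',w],\qquad w_3[y,v,w],\qquad w_2[v,w].
\]
They all vanish, so the word is linear. A linear word is rescaled by $\lambda$, while \eqref{main} requires $\lambda^4$. It is therefore zero.

\begin{theorem}\label{th3}
Let $d\ge3$. If a calculus of classical dimension carries a gauge invariant action $S$ of degree at most four with a Maxwell kinetic term, then $d=5$, $X_0=\kappa(1-\E)$, $X_i=P_i$ and $S=S_5$.
\end{theorem}

Neither rotation invariance nor any property of the interactions, other than their degree, has been assumed.

\subsection{The obstruction in three and four dimensions.}\label{s43}

We now let the degree be arbitrary. Near $y=0$, the relation $y=z_h$ makes the coordinates $(\lambda,\vec p\,)$ of $h$ into smooth functions of $y$. We have
\[
h^{-1}(h+dh)=(1+d\lambda/\lambda,\ d\vec p/\lambda).
\]
Together with \eqref{cocycle}, this gives for any vector $\xi$
\begin{equation}\label{frame}
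\rho(h)^{-1}\xi=\lambda^{-1}(\alpha,\vec\beta\,),\qquad\alpha=\kappa\,\partial_\xi\lambda,\qquad\vec\beta=-\partial_\xi\vec p .
\end{equation}

Let $Y_i(y)$ be the vector field on $V$ which generates the action of the elements $(1,\vec p\,)$ with $\vec p$ along the $i$-th axis. It is affine in $y$, and satisfies $\partial_{Y_i}\lambda=0$, $\partial_{Y_i}p_j=\delta_{ij}$. Fix a constant vector $\xi$. By \eqref{T2} and \eqref{frame}, the \emph{polynomials}
\[
f=T_y(Y_1)[Y_2,Y_2],\qquad Q_{ij}=T_y(\xi)[Y_i,Y_j]
\]
are given near $0$ by
\begin{equation}\label{fQ}
f=\lambda^{d-5},\qquad Q_{ij}=\lambda^{d-5}\big((\alpha^2+\vec\beta^{\,2})\delta_{ij}-\beta_i\beta_j\big).
\end{equation}
The function $\nu=\lambda^{d-5}\alpha^2$ is an eigenvalue of $Q$. The eigenvector is $\vec\beta$, or any vector where $\vec\beta=0$. Thus $\det(\nu-Q)=0$.

Let $d=3$ or $d=4$. Then $f$ is not constant, and we choose $\xi$ such that $\partial_\xi f\ne0$. Eliminating $\lambda$, we find
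\begin{equation}
\nu=\frac{\kappa^2(\partial_\xi f)^2}{4f^2}\quad(d=3),\qquad\nu=\frac{\kappa^2(\partial_\xi f)^2}{f^3}\quad(d=4).
\end{equation}
So $\nu$ is a rational function which is a root of a monic polynomial with polynomial coefficients. Polynomial rings are integrally closed, hence $\nu$ is a polynomial. But it is nonzero, and its numerator has lower degree than its denominator. This is a contradiction. No calculus of classical dimension can therefore support the required action for $d=3,4$.

The same proof applies to a diagonal metric of any signature. One raises an index of $Q$, and $\nu$ changes at most by a sign.

\subsection{Gauge invariant models.}\label{s44}

Consider the calculi \eqref{scalar} with $s\ne0$. Say that a field $B$ has weight $w$ if
\[
\delta_cB=B\star c-\E^w(c)\star B .
\]
For fields $B,B'$ of weights $w,w'$, set
\begin{equation}
B\circ B'=\E^{w'}(B)\star B',\qquad B^\ddagger=\E^w(B^\dag).
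\end{equation}
These have weights $w+w'$ and $w$. By \eqref{trace}, the integral of a field of weight $d-1$ is gauge invariant. We verify in Appendix \ref{appB} that
\begin{align}
\varphi&=1+\tfrac s\kappa A_0,\nonumber\\
F_{ij}&=P_iA_j-P_jA_i+\E(A_i)\star A_j-\E(A_j)\star A_i,\label{fields}\\
F_{i0}&=P_iA_0-X_0A_i+\E^s(A_i)\star A_0-\E(A_0)\star A_i\nonumber
\end{align}
have weights $s$, $2$ and $1+s$. Powers below refer to the product $\circ$.

Suppose that
\begin{equation}\label{integers}
m=\frac{d-5}{s}\quad\text{and}\quad n=\frac{d-3}{s}-2\quad\text{are nonnegative integers}.
\end{equation}
Then both terms of
\begin{equation}\label{Sd}
S=\int d^dx\,\Big(\tfrac14\,\varphi^m\circ F_{ij}\circ F_{ij}^\ddagger+\tfrac12\,\varphi^n\circ F_{i0}\circ F_{i0}^\ddagger\Big)
\end{equation}
have weight $d-1$. This action is polynomial, real and gauge invariant. As $\kappa\to\infty$, $\varphi$ and $\E$ tend to $1$ and the star product becomes pointwise, so $S$ tends to the Maxwell action. For $s=1$ one has $m=n=d-5$, which covers every $d\ge5$. The powers of $\varphi$ play the part of the field dependent measures of \cite{DJM,Kurkov}.

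Conversely, \eqref{integers} is necessary for these calculi. Here $\lambda^s=1+sy_0/\kappa$ and $\vec p=-\vec y$. Taking $\xi$ to be the unit vector along the time axis in \eqref{fQ}, both $f=\lambda^{d-5}$ and $Q_{11}=\lambda^{d-3-2s}$ must be polynomials in $y_0$, which is \eqref{integers}. For $s=0$ one has $\lambda=e^{y_0/\kappa}$, and they cannot both be polynomials.

Finally, let $d=3$ or $4$ and $s=\frac12$. Add to the calculus one derivation $2\kappa(\E^{-1/2}-1)$, whose twist is $\E^{-1/2}$, and call $A_*$ the corresponding component of the potential. Then $\tilde\varphi=1-A_*/2\kappa$ has weight $-\frac12$. For $r>0$, let $\varphi^{-r}$ stand for $\tilde\varphi^{\,r}$. The three fields
\begin{equation}
\varphi^{d-5}\circ F_{ij},\qquad\varphi^{d-4}\circ F_{i0},\qquad C=2\kappa\,\varphi^{d-1}\circ(\varphi\circ\tilde\varphi-1)
\end{equation}
are polynomial and have weight $(d-1)/2$. Since $\int B\circ B^\ddagger=\int|B|^2$, the action
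\begin{equation}\label{S4}
S=\int d^dx\,\Big(\tfrac14\sum_{i,j}|\varphi^{d-5}\circ F_{ij}|^2+\tfrac12\sum_i|\varphi^{d-4}\circ F_{i0}|^2+\tfrac12m_0^2\,|C|^2\Big)
\end{equation}
is gauge invariant and nonnegative, for any fixed mass $m_0>0$. Its commutative limit is the Maxwell action plus $\frac12m_0^2\int(A_0-A_*)^2$. At finite $\kappa$, $A_*$ enters the quadratic part only through $|\E^{-1/2}A_0-A_*|^2$. It is thus an auxiliary field, with no propagating mode of its own around $A=0$.

Together with Subsection \ref{s43}, this establishes the following.

\begin{theorem}\label{th4}
Let $d\ge3$. A gauge invariant polynomial action with a Maxwell kinetic term exists for some calculus of classical dimension if and only if $d\ge5$. For the calculus \eqref{scalar}, it exists if and only if $s\neq0$ and \eqref{integers} holds. For $d=3,4$, there is a calculus with $d+1$ components and a nonnegative gauge invariant polynomial action whose commutative limit is Maxwell theory with one decoupled auxiliary field.
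\end{theorem}

Two points concern the hypotheses of Theorem \ref{th3}.
\begin{enumerate}
\item The bound on the degree is needed. Already for $d=5$, \eqref{Sd} gives an action for each $s=2/(n+2)$. For $n>0$ it involves $\varphi$, and so lies outside the ansatz of \cite{MW,MW2}.
\item The assumption $d\ge3$ is also needed. For $d=2$ and $s=-\frac12$, the quartic action $\frac12\int|F_{10}|^2$ is gauge invariant.
\end{enumerate}

\subsection{Extension to other Lie algebras.}\label{s45}

Replace $G$ by any simply connected non-Abelian Lie group of dimension $d\ge3$, with Lie algebra $\mathfrak g$. The algebra of fields is the convolution algebra $C_c^\infty(G)$, the integral is $\hat f(e)$, and $\chi=\det\mathrm{Ad}$. A calculus has classical dimension if the differential of $b$ at $e$ identifies $\mathfrak g$ with $V$. We allow any Euclidean metric on $V$.

The proofs of Theorem \ref{th1} and of \eqref{conformal} hold unchanged. A quartic action with a Maxwell kinetic term thus requires that $G$ act on $\R^d$ by similarities of ratio $\chi^{1/4}$, with an open orbit. Conversely, take such an action with the origin on the open orbit. It defines a calculus through \eqref{affine}. The word \eqref{WYM} then obeys \eqref{main}, and the matrix formula for $\Gamma_2^W$ gives $K(y,y')=M(y'-y)$. It remains to list these groups.

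If $\chi=1$, the action is isometric, and the orbit map pulls the Euclidean metric back to a flat left invariant metric on $G$. Conversely, such a metric is complete and identifies $G$ with Euclidean space. These groups were described by Milnor \cite{Milnor}. They include the one underlying the gauge theory on $\rho$-Minkowski space \cite{MaW}.

Let $\chi\ne1$. We view $\mathfrak g$ as a subalgebra of $(\R\oplus\mathfrak{so}(d))\ltimes\R^d$. Choose $H\in\mathfrak g$ with linear part $1+J$, $J$ skew. The condition on the ratio gives $\mathrm{tr}_{\mathfrak g}\,\mathrm{ad}\,H=4$.

Move the origin to the unique zero of the vector field $H$. The eigenvalues of $\mathrm{ad}\,H$ then have real part $0$ on the linear maps and $1$ on the translations. Hence $\mathfrak g=\mathfrak l\ltimes\mathfrak t$, where $\mathfrak l$ consists of linear maps and $\mathfrak t$ of translations, and $\dim\mathfrak t=\mathrm{tr}_{\mathfrak g}\,\mathrm{ad}\,H=4$.

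The algebra $\mathfrak l$ has dimension $r=d-4\geq1$, and acts on $\mathfrak t^\perp\simeq\R^r$ with an open orbit. Its ideal $\mathfrak l_0=\mathfrak l\cap\mathfrak{so}(d)$ has dimension $r-1$, and so has an open orbit on $S^{r-1}$. For $r\ge2$ this orbit is the whole sphere, because open orbits of isometric actions are closed. The simply connected group of $\mathfrak l_0$ then covers $S^{r-1}$. The only spheres of positive dimension which are Lie groups are $S^1$ and $S^3$ \cite{Samelson}. Thus $r=1,2,4$ and $\mathfrak l_0=0$, $\mathfrak u(1)$, $\mathfrak{su}(2)$. Being a subalgebra of $\R\oplus\mathfrak{so}(d)$, $\mathfrak l$ is isomorphic to $\R\oplus\mathfrak l_0$.

Conversely, let such an $\mathfrak l$ act on $\R^4$ by infinitesimal similarities, with a nontrivial ratio. Identify $\mathfrak l$ with the Lie algebra of $\R^*$, $\mathbb C^*$ or $\mathbb H^*$, in such a way that left multiplication on $\R^r=\R,\mathbb C,\mathbb H$ has the same ratio. Then $\mathfrak l\ltimes\R^4$ acts on $\R^r\oplus\R^4$ by similarities, with an open orbit through $(1,0)$. Since $\mathfrak l$ is unimodular, $\chi$ is the fourth power of the ratio, as required.

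\begin{theorem}\label{th5}
A simply connected non-Abelian Lie group $G$ of dimension $d\ge3$ admits, for some calculus of classical dimension and some Euclidean metric, a gauge invariant action of degree at most four with a Maxwell kinetic term if and only if one of the following holds:
\begin{itemize}
\item[(a)] $G$ is unimodular and has a flat left invariant Riemannian metric;
\item[(b)] $\mathfrak g=\mathfrak l\ltimes\R^4$, where $\mathfrak l=\R$, $\R\oplus\mathfrak u(1)$ or $\R\oplus\mathfrak{su}(2)$ acts by infinitesimal similarities with a nontrivial ratio. In this case $d=5$, $6$ or $8$.
\end{itemize}
\end{theorem}

\section{Conclusion.}

We have reduced gauge invariance of polynomial actions on $\kappa$-Minkowski spaces to the single condition \eqref{main}. The constraint $d=5$ of \cite{MW} is then seen to be independent of any ansatz for quartic actions, where it comes with uniqueness of the calculus and of the action. For higher degrees it is replaced by $d\ge5$.

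In four dimensions, a gauge invariant action of the form considered here cannot have at once four components, a polynomial dependence on them and a Maxwell kinetic term. The model \eqref{S4} shows that an extra component of the potential is enough, with no extra dimension of space-time. Its calculus cannot be traded for a Lorentz covariant one, by Theorem \ref{th2}.

Our results are classical. They do not cover non-polynomial or multi-trace actions, nor calculi which break translation invariance. The perturbative behaviour of \eqref{S4}, in particular the fate of the tadpole found for $S_5$ in \cite{HMW1}, remains to be studied.

\appendix
\section{Two properties of the momentum integrals.}\label{appA}

\paragraph{Symmetry of \eqref{bracket}.} This is a form of the mass transport principle for non-unimodular groups \cite{BLPS}. It suffices to exchange $k_0$ and $k_1$. Integrating over the other variables and using the left invariance of $d\ell$, we are reduced to two arguments. Then
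\begin{equation}
\int d\ell(k)\,\Phi(k,e)=\int d\ell(k)\,\chi(k)\Phi(e,k^{-1})=\int d\mu(k)\,\Phi(e,k^{-1})=\int d\ell(k)\,\Phi(e,k).
\end{equation}

\paragraph{The separation property \eqref{sep}.} Put $k_0=e$ and $g_j=k_{j-1}^{-1}k_j$. For a permutation $\pi\ne\mathrm{id}$, the equation
\[
g_{\pi(1)}\cdots g_{\pi(n)}=g_1\cdots g_n
\]
does not hold identically. Indeed, one may choose a pair of indices inverted by $\pi$, assign noncommuting elements to it, and assign $e$ to the other indices. As $G$ is connected, this equation defines a nowhere dense analytic subset of $G^n$.

Fix $(g_1,\dots,g_n)$ outside all these subsets. Choose $\hat c$ equal to $1$ near $(g_1\cdots g_n)^{-1}$, and vanishing near the inverses of the other ordered products. Take $A=\sum_jt_jv_jf_j$, where $\hat f_j$ is an approximate delta function at $g_j$.

The coefficient of $t_1\cdots t_n$ in \eqref{sep} is a sum over permutations. When the supports are small, only the identity contributes. Shrinking the supports gives
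\[
\Xi(k_1,\dots,k_n)[\rho(k_0)v_1,\dots,\rho(k_{n-1})v_n]=0 .
\]
So $\Xi$ vanishes on a dense set, and everywhere by continuity.

\section{Weights of the covariant fields.}\label{appB}

Star products are understood in this appendix. The Leibniz rule is $P_i(ff')=P_i(f)f'+\E(f)P_i(f')$, and $(\E f)^\dag=\E^{-1}(f^\dag)$.

The weight of $B\circ B'$ follows from the cancellation of the two terms $\pm\E^{w'}(B)\E^{w'}(c)B'$ in its variation. For $c^\dag=-c$ one has $\delta_cB^\dag=B^\dag\E^{-w}(c)-cB^\dag$, which gives the weight of $B^\ddagger$.

From \eqref{gauge}, $\delta_cA_0=\frac\kappa s(c-\E^sc)+A_0c-\E^s(c)A_0$. Hence $\varphi$ has weight $s$. The same computation with $s=-\frac12$ applies to $\tilde\varphi$.

For $B$ of weight $w$, set $D_iB=P_iB+\E^w(A_i)B-\E(B)A_i$. With $\delta_cA_i=P_ic+A_ic-\E(c)A_i$, one finds
\begin{align*}
\delta_c(P_iB)&=P_i(B)c-\E^{w+1}(c)P_iB+\E(B)P_ic-\E^w(P_ic)B,\\
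\delta_c(\E^w(A_i)B)&=\E^w(A_i)Bc-\E^{w+1}(c)\E^w(A_i)B+\E^w(P_ic)B,\\
\delta_c(\E(B)A_i)&=\E(B)A_ic-\E^{w+1}(c)\E(B)A_i+\E(B)P_ic .
\end{align*}
Thus $D_iB$ has weight $w+1$. In particular $F_{i0}=\frac\kappa sD_i\varphi$ has weight $1+s$.

Similarly, $I_{ij}=P_iA_j+\E(A_i)A_j$ obeys
\[
\delta_cI_{ij}=I_{ij}c-\E^2(c)I_{ij}+P_iP_jc+\E(A_i)P_jc+\E(A_j)P_ic .
\]
The last three terms form an expression symmetric in $i,j$, so $F_{ij}=I_{ij}-I_{ji}$ has weight $2$.

Finally, $(B\circ B')^\ddagger=B'^\ddagger\circ B^\ddagger$ and $\overline{\int B}=\int B^\ddagger$. By \eqref{trace}, $\int B\circ B'=\int B'\circ B$ when $w+w'=d-1$. For a Hermitian potential $\varphi^\ddagger=\varphi$, and these three identities show that \eqref{Sd} is real.

\end{document}
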